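# Line bundles on the first Drinfeld covering: a proof by commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taylor proved that the non-trivial characters of the Galois group of the second Drinfeld covering over the first define non-trivial line bundles. We give a short proof. A generator of such a bundle would have to be an eigenfunction for the whole Galois group over Drinfeld's symmetric space, and one commutator computation rules this out.

## 1. Introduction

Let $F/\mathbb Q_p$ be a finite extension with uniformiser $\pi$ and residue field $\mathbb F_q$. Let $L$ be the completion of its maximal unramified extension, and let $\varpi^{q-1}=-\pi$. Fix $d\ge1$ and put
$$m=1+q+\dots+q^d .$$
Let $D$ be the central division algebra over $F$ of invariant $1/(d+1)$, with uniformiser $\Pi$. Its residue field $\mathbb F$ has $q^{d+1}$ elements, and conjugation by $\Pi$ induces $a\mapsto a^q$ on $\mathbb F$.

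Let $\Omega$ be the complement of the $F$-rational hyperplanes in $\mathbb P^d$. Write $\mathcal M_n\to\Omega$ for the $n$-th Drinfeld covering over one fixed copy of $\Omega$ (this is $\mathcal M_n^0$ in [T1]). It is a torsor under $(\mathcal O_D/\Pi^n)^\times$. Over a complete extension $K$ of $L(\varpi)$, the space $\mathcal M_1$ has $q-1$ geometrically connected components, each of degree $m$ over $\Omega$. Let $\Sigma^1$ be one of them and let $\Sigma^2\subset\mathcal M_2$ be its preimage. Then $f\colon\Sigma^2\to\Sigma^1$ is a torsor under
$$H=(1+\Pi\mathcal O_D)/(1+\Pi^2\mathcal O_D)\cong(\mathbb F,+),\qquad 1+a\Pi\leftrightarrow a .$$
For $\chi\in\widehat H=\operatorname{Hom}(H,K^\times)$, let $\mathcal L_\chi$ be the $\chi$-eigensheaf of $f_*\mathcal O_{\Sigma^2}$.

**Theorem** (Taylor [T1, Theorem 4.6]). *Let $K$ be a complete extension of $L(\varpi)$ containing a primitive $p$-th root of unity, and let $G=\mathrm{SL}_{d+1}(\mathcal O_F)$. Then $\chi\mapsto\mathcal L_\chi$ is an injective homomorphism*
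$$\widehat H\longrightarrow \operatorname{Pic}(\Sigma^1)[p]^G .$$

**Previous proofs.** I know of two, both due to Taylor. The proof in [T1] uses the Kummer sequence to reduce to two statements: $\Sigma^2$ is geometrically connected, and
$$\big(\mathcal O(\Sigma^1)^\times/\mathcal O(\Sigma^1)^{\times p}\big)^G=K^\times/K^{\times p}.$$
The first comes from Boutot and Zink [BZ]. The second rests on Junger's determination of the units of $\Sigma^1$ [J, Theorem 5.1], on his description of the units of $\Omega$ by measures [J, Theorem 4.5], and on a computation of invariant measures modulo $p$.

The proof in [T2, §7.4] uses equivariant $\mathcal D$-modules. It shows that a $p$-torsion $\mathrm{SL}_{d+1}(F)$-equivariant line bundle with connection on $\Sigma^1$ is determined by its underlying line bundle.

**What is new.** The theorem is Taylor's; the new part is the argument. We use the finite group $\Delta=\operatorname{Gal}(\Sigma^2/\Omega)$ in place of $G$, and prove:

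> If $\mathcal L_\chi$ is trivial, then $\chi$ extends to a character of $\Delta$.

Every element of $H$ is a commutator in $\Delta$, so this forces $\chi=1$.

The argument needs no description of the units of $\Omega$ or $\Sigma^1$, no computation of $G$-invariants, no Kummer sequence and no connections. It also does not need the global equation of $\Sigma^1$. Apart from the construction of the tower, its only input is the equation of $\mathcal M_1$ over a single affinoid. The connectedness of $\Sigma^2$, which [T1] quotes, is proved directly in §5.

The analytic step is to check absolute values over the vertices of the building and then apply a maximum principle. This idea is taken from Junger's treatment of units of norm one in [J]. That bounded functions on $\Omega$ are constant is classical; see [B]. We prove what we need in §3.

## 2. Preliminaries

Let $C$ be the completion of an algebraic closure of $K$, with residue field $k$. We use the following three standard facts.

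**(A) Deligne's model** (see [W, §2.1]). The space $\Omega$ is the generic fibre of a semistable formal scheme $\widehat\Omega$ over $\mathcal O_L$. Its special fibre $\overline\Omega$ is reduced and connected, with projective irreducible components. The tube of the smooth locus of $\overline\Omega$ is the union of the *vertex affinoids* $gU$, for $g\in\mathrm{GL}_{d+1}(F)$, where
$$U=\{z:\ |z_1|,\dots,|z_d|\le1,\ |\Theta(z)|=1\},\qquad \Theta=\prod_a(a_0+a_1z_1+\dots+a_dz_d).$$
Here $a\in\mathcal O_F^{d+1}$ runs through one lift of each point of $\mathbb P^d(\mathbb F_q)$.

**(B) Group actions** ([D], [RZ]). The group $\{g\in\mathrm{GL}_{d+1}(F):|\det g|=1\}$ acts on the tower $(\mathcal M_n)$. This action lifts its action on $\Omega$ and commutes with $\mathcal O_D^\times$. An arbitrary $g\in\mathrm{GL}_{d+1}(F)$ also lifts to an automorphism of $\mathcal M_1$, namely the action of $(g,\Pi^{v(\det g)})\in\mathrm{GL}_{d+1}(F)\times D^\times$.

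**(C) The first covering over a vertex** (Teitelbaum [Te] for $d=1$, Wang [W, §§2.3–2.5] in general; see also the introduction of [J]). Over $C$, the restriction of $\mathcal M_1$ to $U$ is the covering $y^{m(q-1)}=\Theta^{q-1}$. It is therefore a disjoint union of $q-1$ copies of
$$V=\{(z,y):\ z\in U,\ y^m=\Theta(z)\}.$$

The group $\mathrm{SL}_{d+1}(F)$ is generated by copies of the divisible group $(F,+)$, so it acts trivially on any finite set. In particular,
$$\mathrm{SL}_{d+1}(F)\ \text{preserves every connected component of }\mathcal M_{n,C}.\tag{1}$$

**The formal part of the theorem.** The sheaf $\mathcal L_\chi$ is a direct summand of the vector bundle $f_*\mathcal O_{\Sigma^2}$, and its formation commutes with base change. Its fibre at a geometric point is the space of $\chi$-eigenfunctions on a set on which $H$ acts simply transitively. This space is a line, and its non-zero elements vanish nowhere on that set.

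Hence $\mathcal L_\chi$ is a line bundle, and multiplication $\mathcal L_\chi\otimes\mathcal L_\psi\to\mathcal L_{\chi\psi}$ is an isomorphism. It also follows that *a global generator of $\mathcal L_\chi$ is a unit on $\Sigma^2$.*

The class of $\mathcal L_\chi$ is $p$-torsion because $\chi^p=1$. It is $G$-invariant because $G$ preserves $\Sigma^1$ and $\Sigma^2$, by (1), and commutes with $H$.

Only injectivity remains. A trivial bundle stays trivial after extension of scalars, so **from now on all rigid spaces are over $C$.**

## 3. Two lemmas

We use the usual normalisation by the largest coefficient. Let $R_0$ be a flat, $\pi$-adically complete $\mathcal O_L$-algebra, and let $R=R_0\widehat\otimes_{\mathcal O_L}\mathcal O_C$. Call an element of $R$ *primitive* if its reduction in $R\otimes_{\mathcal O_C}k$ is non-zero. Then:

$(*)$ *Every non-zero element of $R[1/\pi]$ is a scalar multiple of a primitive element.*

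Indeed, lift a basis of $R_0/\pi$ to elements $e_i\in R_0$. The given element is uniquely $\sum c_ie_i$ with $c_i\in C$ tending to $0$. Divide by a coefficient of largest absolute value.

**Lemma 1.** *If $\varphi\in\mathcal O(\Omega)$ satisfies $|\varphi|\le1$ on every vertex affinoid, then $\varphi$ is constant. In particular, $\Omega$ is connected.*

*Proof.* Let $\operatorname{Spf}R$ be the base change to $\mathcal O_C$ of an affine open of $\widehat\Omega$. If $\varphi$ is non-zero in $R[1/\pi]$, write $\varphi=c\psi$ with $c\in C$ and $\psi$ primitive. The special fibre is reduced and its smooth locus is dense, so the reduction of $\psi$ is non-zero at some smooth $k$-point. That point lifts to a point $z$ of a vertex affinoid, and $|c|=|\varphi(z)|\le1$. So $\varphi\in R$. Thus $\varphi$ is a global function on $\widehat\Omega_{\mathcal O_C}$.

Now expand $\varphi\bmod\pi$ in a basis of $\mathcal O_C/\pi$ over $\mathcal O_L/\pi=\overline{\mathbb F}_q$. The coordinates are global functions on $\overline\Omega$. They are constant, because $\overline\Omega$ is reduced and connected with projective components. Hence $\varphi=c_0+\pi\varphi_1$, where $c_0\in\mathcal O_C$ and $\varphi_1$ is again a global function on $\widehat\Omega_{\mathcal O_C}$. Iterating gives $\varphi=\sum c_i\pi^i\in\mathcal O_C$. ∎

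**Lemma 2.** *The part of $\Sigma^1$ above any vertex affinoid is connected, and every unit on it has constant absolute value.*

*Proof.* We first prove both assertions for $V$. We have $\mathcal O(V)=R[1/\pi]$, where
$$R=\mathcal O_C\langle z_1,\dots,z_d,\Theta^{-1}\rangle[y]/(y^m-\Theta).$$
The reduction of $\Theta$ is a product of pairwise non-proportional linear factors. By Eisenstein's criterion at the factor $z_1$, the ring $R\otimes k$ is a domain. So a product of primitive elements is primitive. By $(*)$, $\mathcal O(V)$ is a domain, and $V$ is connected.

Let $u$ be a unit on $V$. Rescale $u$ and $u^{-1}$ to primitive elements $u_1$ and $u_2$. Their product is a primitive constant, so $|u_1u_2|=1$. Since $|u_1|\le1$ and $|u_2|\le1$ everywhere, we get $|u_1|=1$ everywhere. Thus $|u|$ is constant.

By (B) and (C), the part of $\mathcal M_1$ above $gU$ is a disjoint union of copies of $V$, each of degree $m$ over $gU$. The space $\Sigma^1$ is open and closed in $\mathcal M_1$ and has degree $m$ over $\Omega$. Its part above $gU$ is therefore exactly one of these copies. ∎

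## 4. Proof of injectivity

Every connected component of a finite étale covering of $\Omega$ surjects onto $\Omega$. So Lemma 2 shows that $\Sigma^1$ is connected over $C$. Its stabiliser in the cyclic group $\mathbb F^\times$ is then the subgroup $\mu_m$ of order $m$. Hence $\Sigma^2\to\Omega$ is a torsor under
$$\Delta=\{\delta\in(\mathcal O_D/\Pi^2)^\times:\ \delta\bmod\Pi\in\mu_m\}.$$
We also use the known fact that $\Sigma^2$ is connected, which is proved in §5.

Suppose that $\mathcal L_\chi$ is trivial, and let $s$ be a generator. Then $s$ is a unit on $\Sigma^2$ with $h(s)=\chi(h)s$ for all $h\in H$.

**Step 1: $\chi$ extends to $\Delta$.** The function $s^p$ is $H$-invariant, so it is a unit on $\Sigma^1$. By Lemma 2, $|s|$ is constant above each vertex affinoid.

Fix $\delta\in\Delta$ and put $w=\delta(s)/s$. Then $|w|=1$ above every vertex affinoid. The coefficients of the polynomial
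$$\prod_{\epsilon\in\Delta}\big(t-\epsilon(w)\big)$$
are therefore functions on $\Omega$ bounded by $1$ on every vertex affinoid. By Lemma 1 they are constant, so $w$ takes only finitely many values. Since $\Sigma^2$ is connected and reduced, $w$ is constant.

Thus $\Delta$ preserves the line $Cs$. It acts on this line by a character $\Delta\to C^\times$ extending $\chi$.

**Step 2: every element of $H$ is a commutator in $\Delta$.** If $\delta\in(\mathcal O_D/\Pi^2)^\times$ has image $\zeta\in\mathbb F^\times$, then
$$\delta(1+a\Pi)\delta^{-1}=1+\zeta^{1-q}a\Pi .\tag{2}$$
Since $m>q-1$, we can choose $\delta\in\Delta$ with $\zeta^{1-q}\ne1$. As $a$ runs through $\mathbb F$, the commutators
$$\delta(1+a\Pi)\delta^{-1}(1+a\Pi)^{-1}=1+(\zeta^{1-q}-1)a\Pi$$
then run through all of $H$.

A character of $\Delta$ is trivial on commutators, so $\chi=1$. This proves the theorem. ∎

## 5. Connectedness of $\Sigma^2$

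This fact is due to Boutot and Zink [BZ, Theorem 0.20], who use global methods. Taylor [T2, §7.3] derives it from a result of Kohlhaase [K]. A reader who accepts it can skip this section. We give a direct proof, independent of §4 except for the connectedness of $\Sigma^1$ and formula (2). It uses two points with complex multiplication; their stabilisers are a standard tool (compare [BW, §3.1]).

Recall the moduli description of the tower ([D], [RZ]). Fix a special formal $\mathcal O_D$-module $\mathbb X$ of $\mathcal O_F$-height $(d+1)^2$ over $\overline{\mathbb F}_q$. Its algebra of $\mathcal O_D$-linear quasi-endomorphisms is $\mathrm{Mat}_{d+1}(F)$.

A point of $\Omega$ is a pair $(X,\rho)$. Here $X$ is a special formal $\mathcal O_D$-module over $\mathcal O_C$, and $\rho$ is an $\mathcal O_D$-linear quasi-isogeny of height zero from $\mathbb X$ to $X$ over $\mathcal O_C/\pi$. The Tate module $T$ of $X$ is free of rank one over $\mathcal O_D$.

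A point of $\mathcal M_2$ above $(X,\rho)$ is a generator $x$ of the $\mathcal O_D$-module $X[\Pi^2](\mathcal O_C)=\Pi^{-2}T/T$. An element $\delta\in\mathcal O_D^\times$ acts by $x\mapsto\delta x$, and a matrix $g$ acts by $\rho\mapsto\rho g^{-1}$.

**Lemma 3.** *Let $Z$ be a connected component of $\mathcal M_2$. Let $g\in\mathrm{GL}_{d+1}(\mathcal O_F)$ have characteristic polynomial $P$, irreducible over $F$. Then $gZ=\delta Z$ for some $\delta\in\mathcal O_D^\times$ with $P(\delta)=0$.*

*Proof.* The smallest $F$-rational subspace containing an eigenline of $g$ is $g$-stable. Since $P$ is irreducible, it is the whole space. So $g$ fixes a point $(X,\rho)$ of $\Omega$. This means that $\rho g\rho^{-1}$ lifts to an $\mathcal O_D$-linear automorphism $\alpha$ of $X$. Reduction modulo $\pi$ is injective on endomorphisms, so $P(\alpha)=0$.

Choose a point $(X,\rho,x)$ of $Z$ above $(X,\rho)$. Lift $x$ to a generator $\tilde x$ of $\Pi^{-2}T$, and write $\alpha\tilde x=\delta\tilde x$ with $\delta\in\mathcal O_D^\times$. By $\mathcal O_D$-linearity, $P(\delta)\tilde x=P(\alpha)\tilde x=0$, so $P(\delta)=0$. Finally, $\alpha$ is an isomorphism from $(X,\rho g^{-1},x)$ to $(X,\rho,\delta x)$. So the components $gZ$ and $\delta Z$ share a point. ∎

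**Proposition.** *The space $\Sigma^2$ is connected.*

*Proof.* Since $\Sigma^1$ is connected, $H$ permutes the components of $\Sigma^2$ transitively. Let $Z$ be one of them, and let $A\subset H=\mathbb F$ be its stabiliser. We must show that $A=\mathbb F$.

First let $g$ be the companion matrix of $P(t)=(t-1)^{d+1}-\pi t$. The polynomial $P(t+1)$ is Eisenstein, and $\det g=1$. By (1) and Lemma 3, $Z=gZ=\delta Z$ for some $\delta\in\mathcal O_D^\times$ with $(\delta-1)^{d+1}=\pi\delta$. This equation shows that $\delta-1$ is a uniformiser of $D$. Hence $A\ne0$.

Next take the minimal polynomial over $\mathbb F_q$ of a generator of $\mathbb F^\times$, and let $g$ be the companion matrix of a monic lift of it to $\mathcal O_F[t]$. Lemma 3 gives $gZ=\delta Z$, where the image $\zeta$ of $\delta$ generates $\mathbb F^\times$. The stabiliser of $gZ$ in $H$ is $A$, because $g$ commutes with $H$. The stabiliser of $\delta Z$ is $\zeta^{1-q}A$, by (2).

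So $A=\zeta^{1-q}A$, and $A$ is a vector space over the subfield $\mathbb F_p(\zeta^{1-q})$ of $\mathbb F$. The element $\zeta^{1-q}$ has order $m>q^d\ge|\mathbb F|^{1/2}$, so this subfield is $\mathbb F$ itself. Since $A\neq0$, we get $A=\mathbb F$. ∎
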